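\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\sE{{\cal E}}
\newcommand\sF{{\cal F}}
\newcommand\sG{{\cal G}}
\newcommand\sH{{\cal H}}
\newcommand\sI{{\cal I}}
\newcommand\sJ{{\cal J}}
\newcommand\sO{{\cal O}}
\newcommand\sQ{{\cal Q}}
\newcommand\zed{{\mathbb Z}}
\newcommand\rat{{\mathbb Q}}
\newcommand\real{{\mathbb R}}
\newcommand\comp{{\mathbb C}}
\newcommand\pn[1]{{\mathbb P}^{#1}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\newcommand\proof{{\noindent\bf Proof.\ }}
\newcommand\qed{{\hspace*{\fill}Q.E.D.\vskip12pt plus 1pt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{re}[theorem]{Remark}
\newenvironment{remark}{\begin{re}\em}{\end{re}}

\begin{document}
\title{Sharp Bounds for the Chern Numbers of\\ Ample Vector Bundles on Toric Surfaces}
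\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
Consider a smooth projective toric surface $S$ with Euler characteristic
$e=e(S)$, and an ample vector bundle $\sE$ of rank $r$ on $S$, not
necessarily equivariant. Di Rocco and Sommese \cite[Theorem 3.6]{DS} proved
a lower bound for $c_1(\sE)^2$ of order $r^2e+re\log e$. They deduced a
bound for $c_2(\sE)$ when $r=2$, and conjectured one for every rank
\cite[Remark 3.10]{DS}. In this article we find the smallest values of both
Chern numbers, on every $S$ and for every $r$.

Each $S$ carries a unique ample line bundle $L_S$ of least degree, which can
be written down from the fan. Theorem \ref{fixedSurface} says that
$$
c_1(\sE)^2\ge r^2L_S^2\qquad\mbox{and}\qquad c_2(\sE)\ge\binom r2L_S^2 .
$$
Equality holds on the left exactly when $\det\sE=rL_S$, and on the right,
for $r\ge2$, exactly when $\sE\cong L_S^{\oplus r}$.

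We then let $S$ vary. Theorem \ref{main} gives, for all $r$ and all $e$,
$$
c_1(\sE)^2\ge\frac7{256}\,r^2e^3\qquad\mbox{and}\qquad
c_2(\sE)\ge\frac7{512}\,r(r-1)e^3 .
$$
Both constants are best possible in every rank, and one surface, with $e=8$,
accounts for all cases of equality. For each even $e$ the exact minima are
$2r^2a(e)$ and $r(r-1)a(e)$, where $a(e)$ is the least area of a convex
lattice $e$-gon. For odd $e$ these expressions are asymptotically correct.
The conjecture of Di Rocco and Sommese follows (Corollary \ref{conjecture}).
To compare the results, take $r=1$ and $e=24,48,96$. The bounds of \cite{DS}
are $166$, $598$, $1798$, and ours are $378$, $3024$, $24192$.

The cubic bounds hold on singular toric surfaces too. On a projective toric
variety of any dimension $n\ge2$, Theorem \ref{higher} bounds $c_1(\sE)^n$
and $c_2(\sE)c_1(\sE)^{n-2}$ from below by explicit multiples of
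$e^{(n+1)/(n-1)}$. The exponent is optimal even for smooth varieties, and the
constants are optimal up to a factor less than $2.32$.

For line bundles these are questions about lattice polytopes, and much was
known. The exponent $(n+1)/(n-1)$ is due to Andrews \cite{A63}; the constant
given by his proof is worked out in \cite[Appendix B]{AGHPW}. Simpson
\cite{Si90} reduced the computation of $a(2k)$ to centrally symmetric
polygons. B\'ar\'any and Tokushige \cite{BT04} proved that $\lim a(e)/e^3$
exists, and they constructed smooth $e$-gons of area less than $e^3/54$, as
noted in \cite{BHH}. The best bound known to us that is valid for all $e$ is
Rabinowitz's $a(e)\ge e^3/8\pi^2$ \cite{R93}. Corollary \ref{cubic} improves
it to the sharp inequality $a(e)\ge 7e^3/512$. Applied to $\det\sE$, the
results on lattice polytopes do not see the rank, since the polytope of
$\det\sE$ need not be $r$ times a lattice polytope.

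Our strategy is to bound the determinants of all torsion free quotients of
$\sE$ at once, by restricting them to the invariant curves. We pass from
these determinants to $c_2$ by the method of Miyaoka \cite{M87}, which
combines the Harder--Narasimhan filtration with Bogomolov's inequality and
the Hodge index theorem. Yu \cite{Y26} has recently used the same tools on
toric varieties to bound $c_2$, and to prove a splitting criterion, for
bundles that agree on all invariant curves with a sum of line bundles ordered
by nefness. We make no assumption on splitting types. The constant $7/256$
comes from the Blaschke--Santal\'o inequality together with the identity
$K_S^2=12-e$.

\section{Background material}\label{background}
The ground field is $\comp$, and toric varieties are normal and projective.
We use \cite{CLS} for the standard facts about them.

Let $X$ be a toric variety of dimension $n$, with fan $\Sigma$ in $N_\real$,
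and let $M$ be the lattice dual to $N$. The Euler characteristic $e(X)$ is the
number of maximal cones of $\Sigma$. A {\em wall} is a cone of dimension
$n-1$. We normalize $\Vol$ so that a unimodular simplex has volume $1$. For a
polytope $P\subset M_\real$ and $u\in N_\real$, let
$h_P(u)=\max_{p\in P}\langle p,u\rangle$, and let $P^u$ be the face on which
this maximum is attained.

A line bundle $L$ is nef, respectively ample, if and only if its degree on
each invariant curve is nonnegative, respectively positive. A nef $L$ has a
lattice polytope $P_L$, defined up to translation, and $L^n=\Vol(P_L)$. We use
outer normals. If $u$ is in the relative interior of a wall $\tau$, then
$P_L^u$ is a segment parallel to $\tau^\perp$, whose lattice length is the
degree of $L$ on the curve corresponding to $\tau$.

On a smooth toric surface $S$, let $u_1,\dots,u_e$ be the primitive
generators of the rays, in counterclockwise order with indices modulo $e$, and
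let $D_1,\dots,D_e$ be the invariant curves. Then
\begin{equation}\label{twelve}
u_{i-1}+u_{i+1}=b_iu_i,\qquad b_i=-D_i^2,\qquad \sum_ib_i=3e-12 .
\end{equation}
The last relation is a form of $K_S^2=12-e$. A nef $L$ has class
$\sum h_{P_L}(u_i)D_i$. Since $\Pic(S)=\zed^e/M$ and the intersection form is
unimodular, the map $L\mapsto(L\cdot D_i)_i$ is an isomorphism
\begin{equation}\label{pic}
\Pic(S)\cong\Big\{(\ell_i)\in\zed^e:\ \sum\ell_iu_i=0\Big\}.
\end{equation}

We need three classical results. In the first two, $A$ is an ample
$\rat$-divisor on a smooth projective variety of dimension $n\ge2$.
\begin{enumerate}
\item (Bogomolov \cite[Theorems 3.4.1 and 7.3.1]{HL}.) If $\sG$ is a torsion
free sheaf of rank $s$, slope semistable with respect to $A$, then
$\big(c_1(\sG)^2-2c_2(\sG)\big)A^{n-2}\le s^{-1}c_1(\sG)^2A^{n-2}$.
\item (Hodge index inequalities \cite[\S1.6]{L04}.) Every divisor $B$
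satisfies $(B^2A^{n-2})A^n\le(BA^{n-1})^2$. If $B$ is nef, then
$BA^{n-1}\ge(B^n)^{1/n}(A^n)^{(n-1)/n}$. The latter holds also when $A$ is
only nef.
\item (Blaschke--Santal\'o \cite[\S10.5]{Sc14}.) Let $\kappa_n$ be the
Euclidean volume of the unit $n$-ball. Every $n$-dimensional polytope $P$ can
be translated so that $0$ is an interior point and the polar body
$P^\circ=\{h_P\le1\}$ satisfies
\begin{equation}\label{santalo}
\Vol(P)\Vol(P^\circ)\le(n!\,\kappa_n)^2 .
\end{equation}
If $P=-P$, no translation is needed.
\end{enumerate}

The next lemma is a quantitative form of Miyaoka's argument
\cite[\S6]{M87}, whose conclusion is the case $t=0$.

\begin{lemma}\label{slopes}
Let $\sF$ be a rank $r$ vector bundle on a smooth projective variety of
dimension $n\ge2$. Assume that $\sH=\det\sF$ is nef, and put
$d=(\sH^n)^{1/n}$. Let $t\ge0$ be such that
$$c_1(\sQ)A^{n-1}\ge t\,(\rank\sQ)\,(A^n)^{(n-1)/n}$$
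for all ample $A$ and all torsion free quotients $\sQ$ of $\sF$. Then
$d\ge rt$ and
$$
c_2(\sF)\sH^{n-2}\ \ge\ d^{\,n-2}\Big((r-1)dt-\binom r2t^2\Big)\ \ge\
\binom r2r^{n-2}t^n .
$$
\end{lemma}
\proof Take $A=\sH+\epsilon A_0$, with $A_0$ ample and $\epsilon>0$ rational,
and put $d_\epsilon=(A^n)^{1/n}$. Let $\sG_j$, of rank $r_j$, be the factors
of the Harder--Narasimhan filtration of $\sF$ with respect to $A$. Define
$x_j$ by $c_1(\sG_j)A^{n-1}=r_jx_jd_\epsilon^{\,n-1}$. The factor of least
slope is a quotient of $\sF$, so $x_j\ge t$ for all $j$. Since
$\sH A^{n-1}\le A^n$, we have $\sum r_jx_j\le d_\epsilon$. Hence
$d_\epsilon\ge rt$, and
\begin{align*}
\sum r_jx_j^2&=\sum r_j(x_j-t)^2+2t\sum r_j(x_j-t)+rt^2\\
&\le(d_\epsilon-rt)^2+2t(d_\epsilon-rt)+rt^2
=d_\epsilon^2-2(r-1)d_\epsilon t+r(r-1)t^2 .
\end{align*}
The class $c_1^2-2c_2$ is additive in exact sequences. So the Bogomolov and
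Hodge inequalities give
$$
\big(\sH^2-2c_2(\sF)\big)A^{n-2}\le\sum\frac{c_1(\sG_j)^2A^{n-2}}{r_j}
\le d_\epsilon^{\,n-2}\sum r_jx_j^2 .
$$
Letting $\epsilon\to0$ proves $d\ge rt$ and the first bound for $c_2$. The
second follows from $d\ge rt$. \qed

The case $\sQ=\sE$ of the following observation is the starting point of
\cite{DS}.

\begin{lemma}\label{quotient}
Let $\sE$ be an ample vector bundle on a smooth toric surface, and let $\sQ$
be a torsion free quotient of $\sE$ of rank $q\ge1$. Then
$c_1(\sQ)\cdot D_i\ge q$ for all $i$.
\end{lemma}
\proof The sheaf $\sQ$ is locally free outside a finite set, so the map
$\bigwedge^q\sE\to\det\sQ$ is nonzero on $D_i\cong\pn1$. On this curve $\sE$ is
a sum of line bundles of degree at least $1$. Hence $\bigwedge^q\sE$ is a sum
of line bundles of degree at least $q$. \qed

\section{Ample line bundles of least degree}\label{lineBundles}
In this section we treat the rank one problem, allowing rational
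coefficients. We first fix the surface, and then only its Euler
characteristic.

\subsection{A fixed surface}
Let $S$ be a smooth toric surface. The vector $-\sum u_i$ lies in some cone of
the fan, say the one spanned by the basis $u_j,u_{j+1}$ of $N$. Write
$$-\sum_iu_i=w_ju_j+w_{j+1}u_{j+1}$$
with integers $w_j,w_{j+1}\ge0$, and put $w_i=0$ for the other indices. By
(\ref{pic}) there is a unique line bundle $L_S$ with
$$L_S\cdot D_i=1+w_i\qquad\mbox{for all }i .$$
It is ample. The area formula for its polygon reads
$$L_S^2=\sum_{1\le i<k\le e}(1+w_i)(1+w_k)\det(u_i,u_k).$$

\begin{proposition}\label{minimal}
Let $B\in\Pic(S)\otimes\rat$ satisfy $B\cdot D_i\ge1$ for all $i$. Then
$B\cdot A\ge L_S\cdot A$ for every ample $A$, and $B^2\ge L_S^2$. In either
inequality, equality implies $B=L_S$.
\end{proposition}
\proof We may assume that $A$ is integral. Translate $P_A$ so that the vertex
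with normal cone spanned by $u_j,u_{j+1}$ is the origin. Then
$A=\sum h_iD_i$, where $h_j=h_{j+1}=0$ and all other $h_i$ are positive. Thus
$$(B-L_S)\cdot A=\sum_{i\ne j,j+1}h_i\,(B\cdot D_i-1)\ge0 .$$
If this vanishes, then $B-L_S$ is orthogonal to the $D_i$ with $i\ne j,j+1$.
These generate $\Pic(S)$, so $B=L_S$. For the statements about $B^2$, take
$A=B+L_S$. \qed

\subsection{A fixed Euler characteristic}
For $e\ge3$ put
$$\delta(e)=\min\{L_S^2:\ S\mbox{ a smooth toric surface with }e(S)=e\}.$$
For $k\ge1$ put
$$z(k)=\min\sum_{1\le i<j\le k}|\det(v_i,v_j)|,$$
where $v_1,\dots,v_k$ range over nonzero, pairwise nonparallel vectors in
$\zed^2$. The two lemmas below adapt the symmetrization and exchange arguments
of \cite{Si90,BT04}. We allow real edge lengths in the first, and we need
smoothness in the second.

\begin{lemma}\label{halves}
Let $P$ be a convex polygon, oriented counterclockwise. Suppose that $e\ge3$
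of its edges are marked, each having rational direction and lattice length at
least $1$. Then
$$\Vol(P)\ge z(\lfloor e/2\rfloor)+z(\lceil e/2\rceil).$$
\end{lemma}
\proof Let $\lambda$ be a linear form that vanishes on no edge vector, and let
$k(\lambda)$ be the number of marked edge vectors on which it is positive.
The chord joining the vertices where $\lambda$ is least and greatest cuts $P$
into two pieces, one of which may be degenerate. If $y_1,\dots,y_p$ are the
edge vectors of $P$ bounding one piece, then that piece has volume
$\sum_{i<j}|\det(y_i,y_j)|$. The $y_i$ are pairwise nonparallel, and each
marked one is a primitive vector multiplied by a number at least $1$. Hence
\begin{equation}\label{split}
\Vol(P)\ge z(k(\lambda))+z(e-k(\lambda)),
\end{equation}
where $z(0)=0$. Now rotate $\lambda$. At each critical position at most one
edge vector enters the half plane $\lambda>0$, and at most one leaves it. So
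$k(\lambda)$ changes in steps of at most $1$. As $k(-\lambda)=e-k(\lambda)$,
it takes the value $\lfloor e/2\rfloor$. \qed

\begin{lemma}\label{zonotope}
Let $v_1,\dots,v_k\in N$ attain $z(k)$, with $k\ge2$, and put
$f(u)=\sum_j|\det(u,v_j)|$. Then the vectors $\pm v_j$ are the primitive ray
generators $u_1,\dots,u_{2k}$ of a smooth toric surface $S$. A translate $Z$
of $P_{L_S}$ has support function $f/2$, and
$$L_S\cdot D_i=1,\qquad L_S^2=\sum_{i=1}^{2k}\frac{f(u_i)}2=2z(k).$$
\end{lemma}
\proof The $v_j$ are primitive by minimality. Suppose that two consecutive
vectors $u,u'$ among the $\pm v_j$ do not form a basis, and say
$f(u')\le f(u)$. The triangle with vertices $0,u,u'$ then contains a lattice
point $w$ parallel to neither $u$ nor $u'$, hence to no $v_j$. By convexity
$f(w)\le f(u)$. Replacing the vector $v_j=\pm u$ by $w$ changes the sum
defining $z(k)$ by $f(w)-|\det(w,u)|-f(u)<0$, a contradiction. So $S$ is
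smooth.

Since $\sum u_i=0$, we have $L_S\cdot D_i=1$. The function $f/2$ is the
support function of the Minkowski sum $Z$ of the $k$ segments with endpoints
$\pm\frac12\det(\,\cdot\,,v_j)$. The edges of $Z$ have normals $u_i$ and
lattice length $1$, so $Z$ is a translate of $P_{L_S}$. Finally
$L_S^2=\sum h_Z(u_i)\,L_S\cdot D_i=\sum_jf(v_j)=2z(k)$. \qed

\begin{proposition}\label{delta}
If $e\ge4$ is even, then $\delta(e)=2z(e/2)=2a(e)$. If $e\ge5$ is odd, then
$$a(e-1)+a(e+1)\le\delta(e)\le2a(e+1)+1 .$$
\end{proposition}
\proof For $e=2k$ the two lemmas give $2z(k)\le2a(e)\le\delta(e)\le2z(k)$.
For odd $e$ the lower bound is then Lemma \ref{halves}. For the upper bound,
take the surface $S$ of Lemma \ref{zonotope} with $2k=e+1\ge6$. It contains an
invariant $(-1)$-curve $D$, and $L_S\cdot D=1$. So $L_S+D$ descends to an ample
line bundle of degree $L_S^2+1$ on the surface obtained by contracting $D$.
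\qed

\subsection{The best cubic bound}
\begin{theorem}\label{zBound}
For $k\ge2$ we have $z(k)\ge7k^3/64$, with equality if and only if $k=4$.
\end{theorem}
\proof For $k=2,3$ it is enough that $z(k)\ge\binom k2$. Among four primitive
vectors, two are congruent modulo $2$ and so have even determinant. Thus
$z(4)\ge7$, and the vectors $(1,0),(0,1),(1,1),(-1,1)$ give equality.

Now let $k\ge5$, and assume the inequality for $k-1$. Write $z=z(k)$, and
suppose that $z\le7k^3/64$. We use the notation of Lemma \ref{zonotope}, and
put
$$h_i=f(u_i)/2,\qquad x_i=kh_i/z\qquad(1\le i\le2k).$$
Then $\sum h_i=2z$, and the $x_i$ have mean $1$.

Our assumptions give $z(k-1)\ge(1-1/k)^3z\ge(1-3/k)z$. Deleting $v_j$ from the
minimizing family shows that $z(k-1)\le z-f(v_j)$. Therefore
\begin{equation}\label{top}
0<x_i\le3/2\qquad\mbox{for all }i .
\end{equation}

By (\ref{twelve}), the relation $L_S\cdot D_i=1$ reads
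$h_{i-1}+h_{i+1}=b_ih_i+1$. Dividing by $h_i$, summing, and using the
Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{oscillation}
\sum_i\frac{(x_i-x_{i+1})^2}{x_ix_{i+1}}
=\sum_i\Big(\frac{h_{i-1}+h_{i+1}}{h_i}-2\Big)
=2k-12+\sum_i\frac1{h_i}\ge2k-12+\frac{2k^2}z .
\end{equation}
The polar body $Z^\circ$ is the union of the triangles with vertices
$0$, $u_i/h_i$, $u_{i+1}/h_{i+1}$. Since $Z=-Z$ and $\Vol(Z)=2z$, inequality
(\ref{santalo}) gives
\begin{equation}\label{polar}
\sum_i\frac1{x_ix_{i+1}}=\frac{z^2}{k^2}\Vol(Z^\circ)\le\frac{2\pi^2z}{k^2}.
\end{equation}

We claim that for $0<x,y\le3/2$,
\begin{equation}\label{pointwise}
\frac1{xy}\ge3-x-y+\frac29\,\frac{(x-y)^2}{xy}.
\end{equation}
Put $s=x+y$ and multiply by $4xy=s^2-(x-y)^2$. The claim becomes
$$(s-2)^2(s+1)\ge\Big(s-2-\frac19\Big)(x-y)^2 .$$
This is clear if $s\le2+\frac19$. Otherwise $|x-y|\le3-s<1$, and the left side
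is at least $3(s-2)^2\ge s-2-\frac1{12}$. This proves (\ref{pointwise}).

By (\ref{top}) we may apply (\ref{pointwise}) to every pair $x_i,x_{i+1}$.
Summing, and using (\ref{oscillation}) and (\ref{polar}), we find
\begin{equation}\label{key}
\frac{\pi^2z}{k^2}\ge k+\frac29\Big(k-6+\frac{k^2}z\Big).
\end{equation}
For $k=5,6,7$ the integer $z$ is at most $13,23,37$ respectively. The left
side of (\ref{key}) is then less than $5.14$, $6.31$, $7.46$, while the right
side is greater than $5.20$, $6.34$, $7.51$. For $k\ge8$ the left side is at
most $7\pi^2k/64<1.08k$. Since $k^2/z\ge64/(7k)>9/k$, the right side exceeds
$$k\Big(1+\frac29\Big(1-\frac3k\Big)^2\Big)\ge k\Big(1+\frac{25}{288}\Big)>1.08k .$$
In every case we have a contradiction. \qed

Let $S_8$ denote the blowup of $\pn1\times\pn1$ at its four fixed points. Its
rays are generated by $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$, $\pm(-1,1)$, and
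$L_{S_8}^2=14$.

\begin{corollary}\label{cubic}
Every polygon as in Lemma \ref{halves} satisfies $\Vol(P)\ge7e^3/256$. In
particular $a(e)\ge7e^3/512$. Every smooth toric surface satisfies
$L_S^2\ge7e(S)^3/256$, with equality only for $S=S_8$.
\end{corollary}
\proof For $e=3$ we have $z(1)+z(2)=1>189/256$. For $e\ge4$, combine Lemma
\ref{halves} and Theorem \ref{zBound} with the strict convexity of $k^3$. This
proves the inequalities, and shows that equality requires $e=8$.

Suppose then that $e(S)=8$ and $L_S^2=14$, and mark all edges of $P_{L_S}$.
Since $z(3)+z(5)>14$, inequality (\ref{split}) shows that $k(\lambda)$ is never
$3$ or $5$. So it is constantly $4$, and the edges come in parallel pairs.
The ray generators are therefore $\pm v_1,\dots,\pm v_4$, and the proof of
Lemma \ref{halves} gives $\sum_{i<j}|\det(v_i,v_j)|\le7$. One of these
determinants is even, say $\det(v_3,v_4)$, so the other five are $\pm1$. In the
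basis $v_1,v_2$, the coordinates of $v_3$ and $v_4$ are thus all $\pm1$. Hence
$S=S_8$. \qed

The first even values of $\delta$ are collected in Table \ref{values}. The
lower bounds come from Corollary \ref{cubic} and the upper bounds from the
listed vectors. The corresponding values of $a(e)$ are known \cite{Si90}.

\begin{table}[htb]
\caption{Small values of $\delta(e)$, with vectors attaining $z(e/2)$. The last
column is the bound of \cite[Theorem 3.6]{DS} for $r=1$.}\label{values}
\begin{center}
\begin{tabular}{|c|l|c|c|c|}\hline
$e$&$v_1,\dots,v_{e/2}$&$\delta(e)$&$\lceil7e^3/256\rceil$&\cite{DS}\\ \hline\hline
4&$(1,0),(0,1)$&2&2&--\\ \hline
6&$(1,0),(0,1),(1,1)$&6&6&--\\ \hline
8&$(1,0),(0,1),(1,1),(-1,1)$&14&14&14\\ \hline
10&$(1,0),(0,1),(1,1),(-1,1),(2,1)$&28&28&24\\ \hline
12&$(1,0),(0,1),(1,1),(-1,1),(2,1),(1,2)$&48&48&34\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{remark}
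For odd $e$ we have no exact expression for $\delta(e)$ in terms of the
function $a$. Both bounds in Proposition \ref{delta} can be attained. Cutting
unimodular triangles from three alternate corners of the polygon of $-2K$ on
the del Pezzo surface of degree $6$ gives $\delta(9)=21=a(8)+a(10)$. If
$e(S)=5$, then $K_S+L_S$ is nef \cite[Theorem 3.1]{DS} and $-K_S$ is effective.
Hence $L_S^2\ge-K_S\cdot L_S\ge K_S^2=7$, and $\delta(5)=7=2a(6)+1$.
\end{remark}

\section{Lower bounds for the Chern numbers of $\sE$}\label{bounds}
We begin with the sharp bounds on a given surface.

\begin{theorem}\label{fixedSurface}
Let $\sE$ be an ample vector bundle of rank $r$ on a smooth toric surface $S$,
and put $L=L_S$.
\begin{enumerate}
\item We have $c_1(\sE)^2\ge r^2L^2$, with equality if and only if
$\det\sE=rL$.
\item We have
$$c_2(\sE)\ge(r-1)\sqrt{L^2\;c_1(\sE)^2}-\binom r2L^2\ge\binom r2L^2 .$$
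If $r\ge2$, then $c_2(\sE)=\binom r2L^2$ if and only if
$\sE\cong L^{\oplus r}$.
\end{enumerate}
\end{theorem}
\proof Let $\sQ$ be a torsion free quotient of $\sE$ of rank $q\ge1$. By Lemma
\ref{quotient}, Proposition \ref{minimal} applies to $B=c_1(\sQ)/q$. Taking
$\sQ=\sE$ gives (1). For any $\sQ$ and any ample $A$ we get
\begin{equation}\label{slopeBound}
c_1(\sQ)\cdot A\ge q\,L\cdot A\ge q\sqrt{L^2}\sqrt{A^2}.
\end{equation}
The inequalities in (2) now follow from Lemma \ref{slopes} with
$t=\sqrt{L^2}$.

Suppose that $r\ge2$ and $c_2(\sE)=\binom r2L^2$. Then $c_1(\sE)^2=r^2L^2$, so
$\det\sE=rL$. The bundle $\sF=\sE\otimes L^{-1}$ has $c_1(\sF)=0$ and
$c_2(\sF)=0$, whence $\chi(\sF)=r$. By (\ref{slopeBound}), every torsion free
quotient of $\sF$ has nonnegative degree with respect to $L$. As
$K_S\cdot L<0$, it follows that ${\rm Hom}(\sF,K_S)=0$. Thus $H^2(\sF)=0$ and
$h^0(\sF)\ge r$.

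Choose a maximal family $s_1,\dots,s_g$ of generically independent sections of
$\sF$, and let $\sG\subset\sF$ be the saturation of the subsheaf they generate.
The sheaf $\sG$ is reflexive, hence locally free, and $c_1(\sG)\cdot L\le0$
because $\sF/\sG$ is torsion free. So the nonzero section
$s_1\wedge\dots\wedge s_g$ of $\det\sG$ vanishes nowhere, and
$\sG\cong\sO_S^{\oplus g}$. By maximality every section of $\sF$ lies in $\sG$.
Hence $g=h^0(\sF)\ge r$, and $\sF=\sG$ is trivial. The converse is clear. \qed

When $\sum u_i=0$, as on the extremal surfaces of Lemma \ref{zonotope}, we can
also prescribe the first Chern class.

\begin{corollary}\label{balanced}
Assume that $\sum u_i=0$, and put $L=L_S$. A line bundle $\sH$ is the
determinant of an ample vector bundle of rank $r$ if and only if $\sH-rL$ is
nef. In that case the least value of $c_2$ among such bundles is
$$(r-1)\,\sH\cdot L-\binom r2L^2 .$$
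\end{corollary}
\proof Here $L\cdot D_i=1$ for all $i$. So if $\sE$ is ample with determinant
$\sH$, then $\sH-rL$ is nef by Lemma \ref{quotient}. By (\ref{slopeBound}),
Lemma \ref{slopes} applies to $\sE\otimes L^{-1}$ with $t=0$, and gives
$$0\le c_2(\sE\otimes L^{-1})=c_2(\sE)-(r-1)\,\sH\cdot L+\binom r2L^2 .$$
Conversely, if $\sH-rL$ is nef, then $L^{\oplus(r-1)}\oplus(\sH-(r-1)L)$ is
ample and gives equality. \qed

We come to the bounds in terms of the Euler characteristic.

\begin{theorem}\label{main}
Fix $r\ge1$ and $e\ge3$, and let $\sE$ range over the ample vector bundles of
rank $r$ on all smooth toric surfaces $S$ with $e(S)=e$. Then
$$\min c_1(\sE)^2=r^2\delta(e),\qquad\min c_2(\sE)=\binom r2\delta(e).$$
Here $\delta(e)=2a(e)$ for even $e$. As $e\to\infty$ through all integers,
$\delta(e)/e^3$ tends to $2\lim a(e)/e^3$. Moreover
$$c_1(\sE)^2\ge\frac7{256}\,r^2e^3,\qquad
c_2(\sE)\ge\frac7{512}\,r(r-1)e^3 .$$
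The first inequality is an equality if and only if $S=S_8$ and
$\det\sE=rL_{S_8}$. For $r\ge2$, the second is an equality if and only if
$S=S_8$ and $\sE\cong L_{S_8}^{\oplus r}$.
\end{theorem}
\proof The minima are given by Theorem \ref{fixedSurface}, and are attained by
$L_S^{\oplus r}$ for a suitable $S$. The limit of $a(e)/e^3$ exists by
\cite{BT04}, so the statements about $\delta(e)$ follow from Proposition
\ref{delta}. The rest follows from Theorem \ref{fixedSurface} and Corollary
\ref{cubic}. \qed

\begin{remark}
The computations in \cite{BT04} suggest that $\lim a(e)/e^3$ is very close to
$0.0185067$. The asymptotic constant for $c_1(\sE)^2/r^2e^3$ would then be
about $0.0370$, against the uniform constant $7/256=0.0273\ldots$
\end{remark}

For $e\ge7$, let $b\ge0$ be the integer with $6\cdot2^b<e\le12\cdot2^b$, and
put
$$\Phi(r,e)=e(3r^2+2r+4br+2b-2)-12(b+1)(b+2r)-12r(r-1)+\frac e{2^{b-1}}-2 .$$
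The main theorem of \cite{DS} is the inequality $c_1(\sE)^2\ge\Phi(r,e)$. We
now check that Theorem \ref{main} contains it, and we prove the conjecture in
\cite[Remark 3.10]{DS}.

\begin{corollary}\label{conjecture}
For $r\ge1$ and $e\ge7$ we have $\Phi(r,e)\le r^2\delta(e)$. Consequently, an
ample vector bundle of rank $r$ on a smooth toric surface with Euler
characteristic $e\ge7$ satisfies
$$c_2(\sE)\ge\frac{r-1}{2r}\,\Phi(r,e).$$
\end{corollary}
\proof We have $\Phi(r,7)=9r^2+2r-2\le10r^2$, and $\delta(7)\ge a(6)+a(8)=10$.
So let $e\ge8$. Write $\Phi(r,e)=3(e-4)r^2+2\beta r+\gamma$, where
$$\beta=(2b+1)(e-6),\qquad\gamma=e(2b-2+2^{1-b})-12b(b+1)-2 .$$
If $b=0$, then $\beta+\gamma=e-8\ge0$. If $b\ge1$, then $e-6\ge6b$ and
$\gamma\ge e-12b(b+1)-2$, so again $\beta+\gamma\ge0$. Therefore
$$r^2\Phi(1,e)-\Phi(r,e)=(r-1)\big(2\beta r+\gamma(r+1)\big)
\ge(r^2-1)(\beta+\gamma)\ge0 .$$

It remains to see that $\Phi(1,e)\le7e^3/256$. For $b=0$ and $b=1$, the left
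side is $5e-26$ and $10e-74$ respectively. The inequality holds at $e=8$ and
$e=13$ respectively, and from there on the right side has the larger
derivative. For $b\ge2$ we have $\Phi(1,e)\le(6b+4)e$, and
$7e^2/256\ge6b+4$ because $e\ge6\cdot2^b+1$.

The bound for $c_2$ follows from Theorem \ref{main}, since
$\binom r2=\frac{r-1}{2r}\,r^2$. \qed

\section{Singular and higher dimensional toric varieties}\label{general}
In this section $X$ is a toric variety of dimension $n$, possibly singular,
with fan $\Sigma$ and Euler characteristic $e$. A torsion free quotient of an
ample bundle may now fail to be locally free along an invariant curve. We
shall repair this by blowing up, and so we must work with polytopes whose
normal fans are finer than $\Sigma$.

For a wall $\tau$ of $\Sigma$, let $m_\tau$ be a generator of
$\tau^\perp\cap M$. Call a polytope $P\subset M_\real$ {\em large for $\Sigma$}
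if, for every wall $\tau$ and every $u\in\tau$, the face $P^u$ contains two
points that differ by $m_\tau$. By compactness it is enough to check this for
$u$ in a dense subset of $\tau$. We do not require the vertices of $P$ to be
lattice points. When $P$ is a lattice polytope with normal fan $\Sigma$, the
second inequality below is Andrews' theorem \cite{A63} with an explicit
constant.

\begin{lemma}\label{large}
If $P$ is large for $\Sigma$, then $\Vol(P)\ge e/(n+1)$. If $n\ge2$, then also
$$\Vol(P)^{n-1}\ge\frac{e^{n+1}}{(n!\,\kappa_n)^2}.$$
\end{lemma}
\proof We prove the first inequality by induction on $n$. For $n=1$ it says
that $P$ has length at least $1$, which is the definition.

Let $n\ge2$. Below, $u$ runs over the primitive ray generators of $\Sigma$,
and $e_u$ is the number of maximal cones containing $u$. The face $P^u$ is
large for the star of $u$, a complete fan in $N_\real/\real u$ with $e_u$
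maximal cones. Indeed, if a wall $\tau$ contains $u$ and $v$, then
$(P^u)^v=P^{u+\epsilon v}$ for small $\epsilon>0$, and $u+\epsilon v\in\tau$.
By induction $P^u$ has $(n-1)$-dimensional normalized volume at least $e_u/n$.
Taking the pyramids over these faces with apex at any $p\in P$, we get
\begin{equation}\label{pyramids}
\Vol(P)\ge\sum_u\big(h_P(u)-\langle p,u\rangle\big)\frac{e_u}n .
\end{equation}

Choose a maximal cone $\sigma$, an interior point $w$ of $\sigma$, and
$p\in P^w$. Let $u\notin\sigma$. The segment from $w$ to $u$ leaves $\sigma$ at
a point $v$ of a wall $\tau\subset\sigma$ whose span strictly separates $w$
from $u$. Choose the sign of $m_\tau$ so that $\langle m_\tau,u\rangle\ge1$,
and take $x$ with $x,\,x+m_\tau\in P^v$. We have $\langle x-p,v\rangle\ge0$ and
$\langle x-p,w\rangle\le0$, and so $\langle x-p,u\rangle\ge0$. Hence
$$h_P(u)-\langle p,u\rangle\ge\langle x+m_\tau-p,u\rangle\ge1 .$$
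Every maximal cone other than $\sigma$ has a ray outside $\sigma$. So
(\ref{pyramids}) gives $\Vol(P)\ge(e-1)/n$. This is at least $e/(n+1)$, because
$e\ge n+1$.

For the second inequality, translate $P$ so that (\ref{santalo}) holds. In
each maximal cone $\sigma$ choose $n$ linearly independent primitive ray
generators, and let $g_\sigma$ be the geometric mean of the values of $h_P$ on
them. With $p=0$, inequality (\ref{pyramids}) gives
$$\Vol(P)\ge\sum_\sigma\frac1n\sum_{u\in\sigma}h_P(u)\ge\sum_\sigma g_\sigma .$$
The simplex spanned by $0$ and the $n$ chosen points $u/h_P(u)$ lies in
$P^\circ\cap\sigma$, and has volume at least $g_\sigma^{-n}$. By the convexity
of $g\mapsto g^{-n}$,
$$\Vol(P^\circ)\ge\sum_\sigma g_\sigma^{-n}\ge\frac{e^{n+1}}{\Vol(P)^n}.$$
Now apply (\ref{santalo}). \qed

\begin{lemma}\label{blowup}
Let $\sE$ be an ample vector bundle on $X$, let $\pi:Y\to X$ be a toric
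resolution, and let $\sQ$ be a torsion free quotient of $\pi^*\sE$ of rank
$q\ge1$. There are a birational toric morphism $\nu:Y'\to Y$, with $Y'$ smooth,
and a nef line bundle $B$ on $Y'$, such that $\nu^*\det\sQ-B$ is effective and
$q^{-1}P_B$ is large for $\Sigma$.
\end{lemma}
\proof The image of $\bigwedge^q\pi^*\sE\to\det\sQ$ is $\sI\otimes\det\sQ$ for a
nonzero ideal sheaf $\sI$. Let $\sJ$ be the sum of all translates of $\sI$
under the torus. This ideal is invariant, so we can choose $\nu$ with
$\sJ\sO_{Y'}=\sO_{Y'}(-G)$ for an effective invariant divisor $G$. Put
$B=\nu^*\det\sQ-G$. We obtain a map
$$\psi:\ {\textstyle\bigwedge^q}\nu^*\pi^*\sE\longrightarrow B$$
with image $\sI'\otimes B$, where $\sI\sO_{Y'}=\sI'\cdot\sO_{Y'}(-G)$. The
translates of $\sI'$ generate $\sO_{Y'}$. A fixed point at which $\sI'$
vanished would be a zero of all these translates, so there is no such point.
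Hence $\psi$ is nonzero on every invariant curve $C\subset Y'$.

The restriction of $\nu^*\pi^*\sE$ to $C\cong\pn1$ is nef, so $B\cdot C\ge0$.
Thus $B$ is nef. Suppose that the wall $\tau'$ of $C$ is contained in a wall
$\tau$ of $\Sigma$. Then $C$ is not contracted by $\pi\nu$, the restriction is
ample, and $B\cdot C\ge q$ as in Lemma \ref{quotient}. So for $u$ in the
relative interior of $\tau'$, the face $P_B^u$ is a segment parallel to
$m_\tau$ of lattice length at least $q$. As $\tau'$ varies, these $u$ are dense
in $\tau$. \qed

Put $\gamma_2=7/256$, and $\gamma_n=(n!\,\kappa_n)^{-2/(n-1)}$ for $n\ge3$. For
instance $\gamma_3=1/(8\pi)$.

\begin{theorem}\label{higher}
Let $\sE$ be an ample vector bundle of rank $r$ on a toric variety $X$ of
dimension $n\ge2$, and let $e=e(X)$. Then
$$c_1(\sE)^n\ge\gamma_n\,r^n\,e^{\frac{n+1}{n-1}},\qquad
c_2(\sE)c_1(\sE)^{n-2}\ge\gamma_n\binom r2r^{n-2}\,e^{\frac{n+1}{n-1}} .$$
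If $n=2$, then $\gamma_2e^3$ may be replaced by
$z(\lfloor e/2\rfloor)+z(\lceil e/2\rceil)$. In particular, for even $e$ the
minima in Theorem \ref{main} do not change when singular surfaces are allowed.
\end{theorem}
\proof Define $t>0$ by $t^n=\gamma_ne^{(n+1)/(n-1)}$ if $n\ge3$, and by
$t^2=z(\lfloor e/2\rfloor)+z(\lceil e/2\rceil)\ge\gamma_2e^3$ if $n=2$. By
Lemmas \ref{large} and \ref{halves}, every polytope that is large for $\Sigma$
has volume at least $t^n$. In the notation of Lemma \ref{blowup} we therefore
have $B^n\ge q^nt^n$. For every ample $A$ on $Y$ it follows that
$$c_1(\sQ)A^{n-1}\ge B\,(\nu^*A)^{n-1}\ge qt\,(A^n)^{(n-1)/n}.$$
Apply Lemma \ref{slopes} to $\pi^*\sE$, which has the same Chern numbers as
$\sE$. \qed

We finish by showing how close this is to the truth. The examples are a smooth
variant of the familiar polytopes spanned by lattice points on a paraboloid.

\begin{proposition}\label{sharp}
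Let $n\ge2$ and $r\ge2$. In neither inequality of Theorem \ref{higher} can the
exponent $(n+1)/(n-1)$ be increased, whatever positive constant is used, even
for smooth $X$. Nor can $\gamma_n$ be replaced by $2.32\,\gamma_n$.
\end{proposition}
\proof For $\sE=L^{\oplus r}$, both inequalities reduce to
$L^n\ge\gamma_ne^{(n+1)/(n-1)}$. So it suffices to consider line bundles.

Put $s=n-1$, fix an integer $k\ge1$, and let $R=[0,k]^s$. The convex function
$$g(x)=\sum_i\sum_{c=0}^k|x_i-c|+\sum_{i<j}\sum_{c=-k}^k|x_i-x_j-c|$$
has as its domains of linearity in $R$ the $s!\,k^s$ unimodular simplices of
the standard triangulation. Its partial derivatives are less than $K=3sk$ in
absolute value. Let $P\subset\real^s\times\real$ be the set of $(y,t)$ with
$$|y_i|\le K,\qquad t\ge-skK-1,\qquad
\langle x,y\rangle+t\le g(x)\ \mbox{ for all }x\in R\cap\zed^s .$$
The last conditions say that $t\le\min_{x\in R}(g(x)-\langle x,y\rangle)$, and
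this minimum lies between $-skK$ and $g(0)=O(k^2)$. Hence
$\Vol(P)=O(k^{n+1})$, with a constant depending only on $n$.

We claim that $P$ is a smooth lattice polytope. This is clear at the vertices
with $t=-skK-1$. At any other vertex $(y,t)$, the function
$g(x)-\langle x,y\rangle$ attains its minimum on a simplex $\Delta$ of the
triangulation. Let $I$ be the set of indices with $|y_i|=K$. For $i\in I$ the
function is strictly monotone in $x_i$, so $\Delta$ lies in a face of $R$ of
dimension $s-|I|$. The normals of the inequalities active at $(y,t)$ are the
vectors $(x,1)$, for $x$ a vertex of $\Delta$, and one signed coordinate vector
for each $i\in I$. They span $\real^n$, so $\Delta$ is a maximal simplex of
that face. It is unimodular, so these normals form a basis of $\zed^n$. The
inequalities have integer coefficients, and the claim follows.

Each $s$-dimensional simplex of the triangulation gives a different vertex of
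$P$, with $y$ the gradient of $g$ on that simplex. So $P$ defines a smooth
polarized toric variety $(X,L)$ with $e(X)\ge k^{n-1}$ and
$L^n=O(k^{n+1})$. Letting $k\to\infty$ proves the first assertion.

For $n=2$ the second assertion follows from Theorem \ref{main}. For $n\ge3$,
the pair $(\pn n,\sO(1))$ shows that $\gamma_n$ cannot be multiplied by more
than $q_n^{1/(n-1)}$, where $q_n=(n!\,\kappa_n)^2/(n+1)^{n+1}$. Put
$\rho=2\pi/\exp(1)<2.32$. We have $q_1=1$ and $q_2=4\pi^2/27<\rho$. From
$\kappa_{n+2}=2\pi\kappa_n/(n+2)$ we get
$$\frac{q_{n+2}}{q_n}=4\pi^2\Big(1-\frac2{n+3}\Big)^{n+3}<\rho^2 .$$
Hence $q_n\le\rho^{\,n-1}$ for all $n$. \qed

\begin{remark}
Our method does not reach the classes $c_j(\sE)$ with $j\ge3$. We do not know
whether $c_j(\sE)c_1(\sE)^{n-j}\ge\gamma_n\binom rjr^{n-j}e^{(n+1)/(n-1)}$ holds
for them as well.
\end{remark}

\end{document}
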